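\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\I}[1]{\textup{($\mathscr{I}#1$)}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}

\title{The Mass Shell in Non-Relativistic QED:\\
A Proof without Multiscale Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

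\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Fr\"ohlich and Pizzo on the mass shell and the dressed one-electron states of non-relativistic QED. We prescribe the velocity of the electron and determine its momentum by minimization. This yields an operator inequality that controls all infrared scales at once, so that no induction over scales is needed.
\end{abstract}

\section{Introduction}

We consider one spinless, non-relativistic electron coupled to the quantized radiation field. Since photons are massless, a moving electron carries infinitely many of them; it is an \emph{infraparticle} in the sense of Schroer \cite{Schroer}. Accordingly, the Hamiltonian $H_P$ at total momentum $P$ has no ground state in Fock space when the velocity $\nabla E_P$ is non-zero, where $E_P=\inf\spec H_P$; see \cite{HH}. The remedy goes back to Fr\"ohlich's work on Nelson's model \cite{Fr73,Fr74}. One decouples the photons of energy below $\sigma>0$, removes the photon cloud from the ground state by a Bogoliubov transformation, and studies the resulting vector $\Phi_P^\sigma$ as $\sigma\to0$. For QED, the transformation was identified by Chen and Fr\"ohlich \cite{CF}, on the basis of Chen's renormalization group analysis \cite{Chen}.

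Chen, Fr\"ohlich and Pizzo \cite{CFP2} proved that, for weak coupling and $|P|<\frac13$, the vectors $\Phi^\sigma_P$ converge at a power rate and are H\"older continuous in $P$. They use Pizzo's iterative perturbation theory \cite{Pizzo}. The cutoff is lowered along a geometric sequence, the ground states of the original, the transformed and certain intermediate Hamiltonians are constructed at each step, and a marginal term in the interaction is controlled by induction. The H\"older estimates and the passage to arbitrary cutoffs are taken over from \cite{Pizzo}. Fr\"ohlich and Pizzo \cite{FP} refined the induction to improve the rate of convergence and to control the renormalized mass; see \cite{DP,KM} for related models.

A second approach, based on compactness, is due to Hasler and Siebert. It gives a ground state at $P=0$, using the inequality $E_P\geq E_0$ \cite{HS1}. It also gives convergence of the dressed ground states along a subsequence for almost every $|P|<1$ \cite{HS2}; see \cite{HHS} for Nelson's model. These arguments work at any coupling, but they give neither a rate of convergence nor continuity of the dressed states in $P$.

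In this paper, we prove the whole main theorem of \cite{CFP2} by a direct argument. In particular, we show the following, for weak coupling and every $|P|<\frac13$:
\begin{itemize}
\item The vectors $\Phi_P^\sigma$ converge in norm as $\sigma\to0$, with an error of order $\sigma^{1/2}$.
\item As functions of $P$, and uniformly in $\sigma$, the vectors $\Phi_P^\sigma$ are H\"older continuous with exponent $\frac12$, and the velocities $\nabla E_P^\sigma$ are Lipschitz continuous.
\end{itemize}

The idea is to fix a velocity $v$ and to let $P$ be a \emph{global minimizer} of $E_P^\sigma-v\cdot P$, as in a Legendre transformation. Minimality means that
\[
H^\sigma_{P+q}-E^\sigma_P-v\cdot q\;\geq\;0\qquad\text{for all }q\in\RR^3 .
\]
This inequality gains a factor $|k|^{1/2}$ in the pull-through formula, and the logarithmically divergent integrals become convergent. One application of the formula then gives the ground state and the gap. A second one bounds the response of the ground state to a change of momentum. That bound forces the minimizer to be unique. Hence the minimizer depends continuously on $v$, and therefore every momentum with $|P|<\frac13$ is a minimizer for some $v$. Beyond elementary Fock space estimates, we need only the spectral theorem, the Kato--Rellich theorem and Brouwer's fixed point theorem.

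Several ingredients are borrowed. The canonical form of the transformed Hamiltonian, the central role of the quantity estimated in Lemma \ref{lem:key}, and the choice of a momentum-dependent cutoff in Section \ref{sec:I2} come from \cite{Pizzo,CFP2}. Our starting inequality extends to $v\neq0$ the one used in \cite{HS1}. That control of the mass shell to second order bounds the number of photons in the dressed state is shown in \cite{CF,HS2}. Counting low-lying states by their overlap with the vacuum is a familiar device; see \cite{BFS,HiSp}. To our knowledge, the new steps are the minimization at fixed velocity, the closed inequality that proves Lemma \ref{lem:key}, and the uniqueness argument in Lemma \ref{lem:compare}.

\section{Definition of the Model}\label{sec:model}

We work from the outset at fixed total momentum, with the units and normalizations of \cite{CFP2}. Let $\cF$ be the symmetric Fock space over $L^2(\RR^3\times\ZZ_2)$, with vacuum $\Omega$ and annihilation and creation operators $b_k$, $b_k^*$. The helicity is suppressed in the notation, and $\int dk$ includes the sum over its two values. Inner products are linear in the second argument. We set
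\[
N=\int b_k^*b_k\,dk,\qquad H^f=\int|k|\,b_k^*b_k\,dk,\qquad P^f=\int k\,b_k^*b_k\,dk ,
\]
and $b(h)=\int\overline{h(k)}\,b_k\,dk$, $\phi(h)=b^*(h)+b(h)$. For $\CC^3$-valued $h$, these definitions apply to each component. We use without further comment the standard relations
\begin{gather*}
\|b(h)\psi\|\leq\|h\|\,\|N^{1/2}\psi\|,\qquad
\|b(h)\psi\|\leq\big\||k|^{-1/2}h\big\|\,\|(H^f)^{1/2}\psi\|,\\
\|b^*(h)\psi\|^2=\|b(h)\psi\|^2+\|h\|^2\|\psi\|^2 .
\end{gather*}
Since $N\geq1$ on the orthogonal complement of $\Omega$, we also have
\begin{equation}\label{eq:vac}
\|\psi\|^2-|\la\Omega,\psi\ra|^2\;\leq\;\|N^{1/2}\psi\|^2=\int\|b_k\psi\|^2\,dk .
\end{equation}

The ultraviolet cutoff $\Lambda>0$ is fixed. For $0\leq\sigma\leq\Lambda$, let $\one_{\sigma,\Lambda}$ be the characteristic function of $\{\sigma<|k|\leq\Lambda\}$, and put
\[
G^\sigma(k)=\alpha^{1/2}\,\one_{\sigma,\Lambda}(k)\,|k|^{-1/2}\,\varepsilon_k .
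\]
Here $\alpha>0$ is the fine structure constant, and $\varepsilon_k\in\CC^3$ are the transverse unit polarization vectors. The fiber Hamiltonian and its ground state energy are
\begin{equation}
H_P^\sigma=\tfrac12\big(P-P^f+\phi(G^\sigma)\big)^2+H^f,\qquad
E_P^\sigma=\inf\spec H_P^\sigma\qquad(P\in\RR^3).
\end{equation}
The physical model corresponds to $\sigma=0$. For small $\alpha$, these operators are selfadjoint on $\cD=D(|P^f|^2)\cap D(H^f)$; see the Appendix. The momenta of interest lie in
\[
\cS=\{P\in\RR^3:|P|<\tfrac13\}.
\]

Let $\cF_\sigma\subset\cF$ be the subspace of vectors that contain no photon with $|k|\leq\sigma$. It reduces $H_P^\sigma$. For $\sigma>0$ and $v\in\RR^3$ with $|v|\leq\frac12$, we define
\begin{equation}\label{eq:W}
\omega(k)=|k|-v\cdot k,\qquad f(k)=\frac{v\cdot G^\sigma(k)}{\omega(k)},\qquad
W_\sigma(v)=e^{\,b^*(f)-b(f)} .
\end{equation}
Note that $\omega(k)\geq|k|/2$. The unitary operator $W_\sigma(v)$ preserves $\cF_\sigma$, and
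\begin{equation}\label{eq:shift}
W_\sigma(v)\,b_k\,W_\sigma(v)^*=b_k-f(k).
\end{equation}

Throughout, $C$ denotes constants that depend only on $\Lambda$, and $\alpha$ is smaller than a positive constant that depends only on $\Lambda$. Statements involving $b_k$ hold for almost every $k$.

\section{Statement of the Main Results}

For $P\in\cS$ and $\sigma>0$, the transformed Hamiltonian is
\[
K_P^\sigma=W_\sigma(\nabla E_P^\sigma)\,H_P^\sigma\,W_\sigma(\nabla E_P^\sigma)^* .
\]
That this definition makes sense is part of the theorem.

\begin{theorem}\label{thm:main}
There are constants $\alpha_0,C>0$, depending only on $\Lambda$, such that the following holds for $0<\alpha\leq\alpha_0$, $0\leq\sigma\leq\Lambda$ and $P,P'\in\cS$. The function $E^\sigma$ is differentiable at $P$, with $|\nabla E_P^\sigma|\leq\frac12$, and:
\begin{itemize}
\item[\I1] For $\sigma>0$, $E_P^\sigma$ is a simple eigenvalue of $K_P^\sigma$ on $\cF$. It has a normalized eigenvector $\Phi_P^\sigma\in\cF_\sigma$ with $\la\Omega,\Phi_P^\sigma\ra\geq\frac12$. The rest of the spectrum of $K_P^\sigma|_{\cF_\sigma}$ lies in $[E_P^\sigma+\sigma/4,\infty)$. For $0<\sigma'<\sigma$,
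\begin{equation}\label{eq:I1}
\|\Phi_P^\sigma-\Phi_P^{\sigma'}\|\leq C\sigma^{1/2},\qquad
|E_P^\sigma-E_P^{\sigma'}|\leq C\sigma,\qquad
|\nabla E_P^\sigma-\nabla E_P^{\sigma'}|\leq C\sigma .
\end{equation}
In particular, $\Phi_P^\sigma$ converges to a unit vector $\Phi_P^0\in\cF$ as $\sigma\to0$. The bounds \eqref{eq:I1} remain true for $\sigma'=0$.

\item[\I2] $\|\Phi_P^\sigma-\Phi_{P'}^\sigma\|\leq C|P-P'|^{1/2}$ and $|\nabla E_P^\sigma-\nabla E_{P'}^\sigma|\leq|P-P'|$.

\item[\I3] $|\nabla E_P^\sigma-P|\leq C\alpha$. Hence, for any $\nu_{\min}>0$,
\[
\nu_{\min}\leq|\nabla E_P^\sigma|\leq\nu_{\max}:=\tfrac12
\qquad\text{if }|P|\geq r_\alpha:=\nu_{\min}+C\alpha .
\]

\item[\I4] $E_{P-k}^\sigma>E_P^\sigma-C_\alpha|k|$ for all $k\in\RR^3\setminus\{0\}$, where $C_\alpha=\frac13+C\alpha<1$.

\item[\I5] For $\sigma>0$, the normalized ground state $\Psi_P^\sigma=W_\sigma(\nabla E_P^\sigma)^*\Phi_P^\sigma$ of $H_P^\sigma$ satisfies
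\[
\|b_k\Psi_P^\sigma\|\leq C\alpha^{1/2}\,\one_{\sigma,\Lambda}(k)\,|k|^{-3/2}.
\]
\end{itemize}
\end{theorem}

This contains Theorem III.1 of \cite{CFP2}, whose labels we have kept, with gap constant $\rho^-=\frac14$. There, the first and third bounds in \eqref{eq:I1} are of order $\sigma^{(1-\delta)/2}$, and both exponents in \I2 are smaller than $\frac14$. The vector $\Phi^\sigma_P$ is defined there by normalizing
\[
\frac1{2\pi i}\oint_{|z-E_P^\sigma|=\rho^-\sigma/2}\big(K_P^\sigma|_{\cF_\sigma}-z\big)^{-1}\Omega\,dz .
\]
By \I1, this integral equals $\la\Phi_P^\sigma,\Omega\ra\Phi_P^\sigma$ if the circle is oriented clockwise, so the two definitions agree. The other orientation only changes an overall sign.

We prove \I1 in Section \ref{sec:I1}, \I2 and \I3 in Section \ref{sec:I2}, and \I4 and \I5 in Section \ref{sec:I4}. Routine facts on domains and phases are proved in the Appendix.

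\subsection{Remark about the renormalized mass}

For $\sigma>0$ and $P\in\cS$, second order perturbation theory on $\cF_\sigma$ gives, in the notation of the next section,
\[
\partial_i\partial_jE_P^\sigma=\delta_{ij}-2\re\la\Gamma_i\Phi,M^{-1}\Gamma_j\Phi\ra .
\]
By Lemma \ref{lem:key}, the Hessian of $E^\sigma$ therefore lies between $1-C\alpha$ and $1$, uniformly in $\sigma$. For the present model, this recovers the uniform bounds on the renormalized mass of \cite{Chen,FP}. We do not reprove the convergence of the Hessian as $\sigma\to0$, which is shown in \cite{FP}.

\section{Proof of Statement \I1}\label{sec:I1}

Until the last paragraph of this section, all cutoffs are positive. In the first three subsections we fix $\sigma$ and a velocity $v$ with $|v|\leq\frac12$, and we write $G=G^\sigma$ and $W=W_\sigma(v)$.

\subsection{The transformed Hamiltonian at fixed velocity}

Let $T=H^f-v\cdot P^f\geq\frac12H^f$. Since $v\cdot G=\omega f$, we have, for every $P\in\RR^3$,
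\[
H_P^\sigma=\tfrac12\big(P-v-P^f+\phi(G)\big)^2+T+\phi(\omega f)+v\cdot P-\tfrac12v^2 .
\]
We introduce
\[
g=G+kf,\qquad m=\la f,kf\ra+2\re\la f,G\ra\in\RR^3,\qquad e=\la f,\omega f\ra .
\]
By \eqref{eq:shift}, conjugation with $W$ turns $T+\phi(\omega f)$ into $T-e$, and $-P^f+\phi(G)$ into $-P^f+\phi(g)-m$. Hence
\begin{equation}\label{eq:canon}
WH_P^\sigma W^*=L(P-v-m)+v\cdot P-\tfrac12v^2-e,\qquad
L(p):=\tfrac12\big(p-P^f+\phi(g)\big)^2+T .
\end{equation}
From the definitions,
\begin{equation}\label{eq:fg}
|f|\leq\frac{\alpha^{1/2}\one_{\sigma,\Lambda}}{|k|^{3/2}},\qquad
|g|\leq\frac{2\alpha^{1/2}\one_{\sigma,\Lambda}}{|k|^{1/2}},\qquad
\int\frac{|g(k)|^2}{|k|}\,dk\leq C\alpha .
\end{equation}
The integrands that define $m$ and $e$ are bounded by $3\alpha\one_{\sigma,\Lambda}|k|^{-2}$. In particular, $|m|\leq C\alpha$.

Consider the non-negative function $p\mapsto\inf\spec L(p)|_{\cF_\sigma}$ on $\RR^3$. It is continuous, being the sum of $p^2/2$ and a finite infimum of affine functions. It tends to infinity with $|p|$. Indeed, if $\|\psi\|=1$ and $\la\psi,L(p)\psi\ra\leq R$, then
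\[
\la\psi,H^f\psi\ra\leq2R,\qquad |\la\psi,(p-P^f+\phi(g))\psi\ra|\leq(2R)^{1/2},
\]
so that $|p|\leq C(R+1)$. The function therefore attains its minimum $\ell$.

\emph{From now on, $p$ denotes any minimizer.} We set
\[
M=L(p)-\ell,\qquad\Gamma=p-P^f+\phi(g).
\]
On the component of a vector in which the photons with $|k|\leq\sigma$ have momenta $k_1,\dots,k_n$, the operator $L(p+q)$ acts as $L(p+q-\sum k_j)|_{\cF_\sigma}+\sum\omega(k_j)$. Hence minimality gives, on the whole space $\cF$ and for all $q\in\RR^3$,
\begin{equation}\label{eq:star}
M+q\cdot\Gamma+\tfrac12q^2=L(p+q)-\ell\;\geq\;\int_{|k|\leq\sigma}\omega(k)\,b_k^*b_k\,dk\;\geq\;0 .
\end{equation}
Taking the expectation in a vector $\xi\in\cD$ and optimizing in $q$, we obtain
\begin{equation}\label{eq:form}
|\la\xi,\Gamma\xi\ra|\leq\sqrt2\,\|\xi\|\,\|M^{1/2}\xi\| .
\end{equation}
Thus $\Gamma$ is small, as a form, on all states of low energy. This inequality takes the place of the multiscale analysis.

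\subsection{Construction of the ground state}

The canonical commutation relations give the pull-through formulas
\begin{equation}\label{eq:pull}
b_k\Gamma=(\Gamma-k)\,b_k+g(k),\qquad b_kM=M_k\,b_k+B_k,
\end{equation}
where
\[
M_k=M-k\cdot\Gamma+\tfrac12k^2+\omega(k),\qquad B_k=g(k)\cdot(\Gamma-\tfrac12k).
\]
By Lemma \ref{lem:pull}, they hold on all the vectors to which we apply them. We write
\[
\|\psi\|_s=\|(M+s)^{1/2}\psi\|\qquad(s>0).
\]

\begin{lemma}\label{lem:res}
We have $M_k\geq|k|/2$. Let $0<|k|\leq\Lambda$, $t\geq0$ and $s=|k|+t$, and let $X$ be a component of $\Gamma-k$ or of $\Gamma-\frac12k$. Then
\begin{align}
\|(M_k+t)^{-1/2}\psi\|_s&\leq C\|\psi\| &&(\psi\in\cF),\label{eq:res1}\\
\|(M_k+t)^{-1/2}X\psi\|&\leq Cs^{-1/2}\|\psi\|_s &&(\psi\in\cD).\label{eq:res2}
\end{align}
\end{lemma}

\begin{proof}
The choice $q=-k$ in \eqref{eq:star} gives $M_k\geq\omega(k)\geq|k|/2$. The choice $q=-2k$ gives $M+|k|\leq2M_k+k^2$. For $|k|\leq\Lambda$, it follows that $M+s\leq2(1+\Lambda)(M_k+t)$, which is \eqref{eq:res1}.

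Because $\sqrt2\|\xi\|\|M^{1/2}\xi\|\leq(2s)^{-1/2}\|\xi\|_s^2$ and $|k|\leq(\Lambda s)^{1/2}$, inequality \eqref{eq:form} implies $|\la\xi,X\xi\ra|\leq Cs^{-1/2}\|\xi\|_s^2$. As $X$ is symmetric, this yields $|\la\eta,X\psi\ra|\leq Cs^{-1/2}\|\eta\|_s\|\psi\|_s$ for all $\eta\in D(M^{1/2})$. Insert $\eta=(M_k+t)^{-1/2}\zeta$ with $\|\zeta\|=1$, and use \eqref{eq:res1}.
\end{proof}

\begin{lemma}\label{lem:gs}
The kernel of $M$ in $\cF$ is spanned by a unit vector $\Phi\in\cF_\sigma$ with $\la\Omega,\Phi\ra\geq\frac12$, and $M\geq\sigma/4$ on $\cF_\sigma\ominus\CC\Phi$. Moreover,
\begin{gather}
|k|^{1/2}\|b_k\Phi\|\leq\|b_k\Phi\|_{|k|}\leq C|g(k)|,\qquad
\|N^{1/2}\Phi\|+\|\Phi-\Omega\|\leq C\alpha^{1/2},\label{eq:bPhi}\\
\la\Phi,\Gamma\Phi\ra=0,\qquad|p|\leq C\alpha .\label{eq:orth}
\end{gather}
\end{lemma}

\begin{proof}
Let $Q$ be the spectral projection of $M|_{\cF_\sigma}$ for the interval $[0,\sigma/4]$. It is non-zero by the definition of $\ell$. Since $N\leq H^f/\sigma$ on $\cF_\sigma$, the number $n=\|N^{1/2}Q\|$ is finite.

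Let $\psi\in\Ran Q$ be a unit vector. Then $b_k\psi=0$ for $|k|\leq\sigma$. For $|k|>\sigma$,
\begin{equation}\label{eq:bpsi}
b_k\psi=M_k^{-1}b_kM\psi-M_k^{-1}B_k\psi .
\end{equation}
Here $\|\psi\|_{|k|}^2\leq2|k|$, so Lemma \ref{lem:res} with $t=0$ gives
\begin{equation}\label{eq:source}
|k|^{1/2}\|M_k^{-1}B_k\psi\|\leq\|M_k^{-1}B_k\psi\|_{|k|}\leq C|g(k)| .
\end{equation}
(For $|k|>\Lambda$, all three terms vanish.) In the first term on the right of \eqref{eq:bpsi}, we use $\|M_k^{-1}\|\leq2/\sigma$ and $\|N^{1/2}M\psi\|\leq n\sigma/4$. Taking $L^2$-norms in $k$, and then the supremum over $\psi$, we find from \eqref{eq:fg} that
\[
n\leq\tfrac12n+C\alpha^{1/2}.
\]
Hence $n\leq C\alpha^{1/2}\leq\frac12$. By \eqref{eq:vac}, no non-zero vector in $\Ran Q$ is orthogonal to $\Omega$, so $Q$ has rank one. Since $\inf\spec M|_{\cF_\sigma}=0$, its range is spanned by a unit vector $\Phi$ with $M\Phi=0$, and the gap follows. By \eqref{eq:star} with $q=0$, the whole kernel of $M$ lies in $\cF_\sigma$.

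We choose the phase so that $\la\Omega,\Phi\ra>0$. Then $\la\Omega,\Phi\ra\geq1-n^2$ and $\|\Phi-\Omega\|^2\leq2n^2$. Together with \eqref{eq:bpsi} and \eqref{eq:source} for $\psi=\Phi$, this proves \eqref{eq:bPhi}. Finally, \eqref{eq:form} gives $\la\Phi,\Gamma\Phi\ra=0$, and so
\[
|p|=|\la\Phi,(P^f-\phi(g))\Phi\ra|\leq\int\big(|k|\,\|b_k\Phi\|^2+2|g(k)|\,\|b_k\Phi\|\big)\,dk\leq C\alpha .\qedhere
\]
\end{proof}

\subsection{The key estimate}

Each vector $\Gamma_i\Phi$, $i=1,2,3$, lies in $\cF_\sigma\ominus\CC\Phi$, where $M$ has a bounded inverse. The norm of this inverse may be of order $1/\sigma$, but its expectation in $\Gamma_i\Phi$ is bounded uniformly.

\begin{lemma}\label{lem:key}
We have $\chi:=\la\Gamma_i\Phi,M^{-1}\Gamma_i\Phi\ra\leq C\alpha$. Consequently,
\begin{equation}\label{eq:key}
|\la\Gamma_i\Phi,\xi\ra|\leq C\alpha^{1/2}\|M^{1/2}\xi\|\qquad(\xi\in\cD).
\end{equation}
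\end{lemma}

\begin{proof}
For $t>0$, let $u_t=(M+t)^{-1}\Gamma_i\Phi$. By the spectral theorem,
\begin{equation}\label{eq:ut}
\int_0^\infty\|u_t\|^2\,dt=\chi,\qquad\|u_t\|_{|k|+t}^2\leq\chi+|k|\,\|u_t\|^2 .
\end{equation}
Since $u_t\perp\Phi$, we have $|\la\Omega,u_t\ra|\leq\|\Omega-\Phi\|\,\|u_t\|\leq C\alpha^{1/2}\|u_t\|$. Therefore, by \eqref{eq:vac},
\begin{equation}\label{eq:chi}
\chi\leq2\int_0^\infty dt\int dk\;\|b_ku_t\|^2 .
\end{equation}
Applying \eqref{eq:pull} to the equation $(M+t)u_t=\Gamma_i\Phi$, we get
\[
b_ku_t=(M_k+t)^{-1}\zeta_k-(M_k+t)^{-1}B_ku_t,\qquad
\zeta_k:=(\Gamma_i-k_i)\,b_k\Phi+g_i(k)\,\Phi .
\]
Both terms vanish for $|k|>\Lambda$. For the first one, \eqref{eq:res2} and \eqref{eq:bPhi} give
\[
\int_0^\infty\|(M_k+t)^{-1}\zeta_k\|^2\,dt=\|M_k^{-1/2}\zeta_k\|^2\leq C\,\frac{|g(k)|^2}{|k|}.
\]
For the second one, the bound $M_k+t\geq(|k|+t)/2$, together with \eqref{eq:res2} and \eqref{eq:ut}, gives
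\[
\int_0^\infty\|(M_k+t)^{-1}B_ku_t\|^2\,dt
\leq C|g(k)|^2\int_0^\infty\frac{\chi+|k|\,\|u_t\|^2}{(|k|+t)^2}\,dt
\leq2C\,\frac{|g(k)|^2}{|k|}\,\chi .
\]
We insert both bounds into \eqref{eq:chi} and use \eqref{eq:fg}. The result is
\[
\chi\leq C\alpha\,(1+\chi).
\]
As $\chi$ is finite and $\alpha$ is small, $\chi\leq C\alpha$. The Schwarz inequality now gives \eqref{eq:key}.
\end{proof}

\subsection{Comparison of two minimizers}

The next lemma proves uniqueness of the minimizer and controls its dependence on the cutoff at the same time. We keep $v$ fixed, take $0<\sigma'\leq\sigma$, and let $p'$ be any minimizer for the cutoff $\sigma'$. Primes mark the objects belonging to $(\sigma',p')$.

\begin{lemma}\label{lem:compare}
If $\sigma'=\sigma$, then $p'=p$. In general,
\[
|\ell-\ell'|\leq C\sigma^2,\qquad|p-p'|\leq C\sigma,\qquad\|\Phi-\Phi'\|\leq C\sigma^{1/2}.
\]
\end{lemma}

\begin{proof}
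The function $h=g'-g$ is the restriction of $g'$ to $\{\sigma'<|k|\leq\sigma\}$. Thus $\|h\|\leq C\sigma$, and $h=0$ if $\sigma'=\sigma$.

\emph{Step 1: the energies.} We use each ground state as a trial state for the other problem. The vector $\phi(h_i)\Phi=b^*(h_i)\Phi$ has norm $\|h_i\|$ and is orthogonal to $\cF_\sigma$. Hence
\[
\ell'\leq\la\Phi,L'(p)\Phi\ra=\ell+\tfrac12\|h\|^2 .
\]
On the other hand, $L(p')=\frac12(\Gamma'-\phi(h))^2+T$, so that
\[
\la\Phi',L(p')\Phi'\ra=\ell'-\sum_i\re\la\Gamma_i'\Phi',\phi(h_i)\Phi'\ra+\tfrac12\sum_i\|\phi(h_i)\Phi'\|^2 .
\]
The last sum is at most $C\|h\|^2$, by \eqref{eq:bPhi}. By the first formula in \eqref{eq:pull},
\[
\re\la\Gamma_i'\Phi',\phi(h_i)\Phi'\ra
=\re\int\overline{h_i(k)}\,\Big[2\la\Gamma_i'\Phi',b_k\Phi'\ra-k_i\la\Phi',b_k\Phi'\ra+g_i'(k)\Big]\,dk .
\]
The primed versions of \eqref{eq:key} and \eqref{eq:bPhi} bound the bracket by $C|g'(k)|$, and hence the integral by $C\|h\|^2$. Using also \eqref{eq:star}, we arrive at
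\begin{equation}\label{eq:trial}
\ell\;\leq\;\la\Phi',L(p')\Phi'\ra\;\leq\;\ell'+C\|h\|^2\;\leq\;\ell+(C+\tfrac12)\|h\|^2 .
\end{equation}
In particular, $|\ell-\ell'|\leq C\|h\|^2$.

\emph{Step 2: the minimizers.} Put $q=p'-p$, $\xi=\Phi'-\Phi$ and $y=\|M^{1/2}\Phi'\|=\|M^{1/2}\xi\|$. Then \eqref{eq:trial} says that
\[
y^2+q\cdot\la\Phi',\Gamma\Phi'\ra+\tfrac12q^2\leq C\|h\|^2 .
\]
Both $\Phi$ and $\Phi'$ are within $C\alpha^{1/2}$ of $\Omega$, so $\|\xi\|\leq C\alpha^{1/2}$. By \eqref{eq:orth}, \eqref{eq:key} and \eqref{eq:form},
\[
|\la\Phi',\Gamma\Phi'\ra|=|2\re\la\Gamma\Phi,\xi\ra+\la\xi,\Gamma\xi\ra|\leq C\alpha^{1/2}y .
\]
For small $\alpha$, the mixed term can thus be absorbed, and
\[
y^2+q^2\leq C\|h\|^2 .
\]
This proves both assertions about $p'-p$.

\emph{Step 3: the vectors.} We split $\Phi'$ into its components in $\cF_\sigma$ and $\cF_\sigma^\perp$; these subspaces reduce $M$. To the first component we apply the gap estimate of Lemma \ref{lem:gs}. The second one contains at least one photon with $|k|\leq\sigma$. Hence, by \eqref{eq:bPhi} and \eqref{eq:fg},
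\[
\dist(\Phi',\CC\Phi)^2\leq\frac{4y^2}{\sigma}+\int_{|k|\leq\sigma}\|b_k\Phi'\|^2\,dk\leq C\sigma .
\]
By our choice of phases (Lemma \ref{lem:phase}), this gives $\|\Phi-\Phi'\|\leq C\sigma^{1/2}$.
\end{proof}

\subsection{From velocities to momenta}

Since the minimizer $p$ is unique, we may define
\[
P^\sigma(v)=v+m+p,\qquad\cS^\sigma=\{P^\sigma(v):|v|\leq\tfrac12\}.
\]
The bounds on $m$ and $p$ show that
\begin{equation}\label{eq:Pv}
|P^\sigma(v)-v|\leq C\alpha .
\end{equation}
Let $P=P^\sigma(v)$. By \eqref{eq:canon} and Lemma \ref{lem:gs},
\begin{equation}\label{eq:E}
E_P^\sigma=v\cdot P-\tfrac12v^2-e+\ell,\qquad
W\big(H_{P+q}^\sigma-E_P^\sigma-v\cdot q\big)W^*=M+q\cdot\Gamma+\tfrac12q^2 .
\end{equation}
The last operator is non-negative, and its expectation in $\Phi$ is $\frac12q^2$. Thus
\begin{equation}\label{eq:sandwich}
0\leq E_{P+q}^\sigma-E_P^\sigma-v\cdot q\leq\tfrac12q^2\qquad(q\in\RR^3).
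\end{equation}
In particular, $E^\sigma$ is differentiable at $P$, with $\nabla E_P^\sigma=v$, and $K_P^\sigma=M+E_P^\sigma$. So $P\in\cS^\sigma$ determines $v$, and we may write $\Phi_P^\sigma$ for $\Phi$.

\begin{lemma}\label{lem:onto}
$\cS\subset\cS^\sigma$.
\end{lemma}

\begin{proof}
By \eqref{eq:canon}, $P^\sigma(v)$ is the unique minimizer in $P$ of the function $\inf\spec H_P^\sigma|_{\cF_\sigma}-v\cdot P$, which is jointly continuous in $(P,v)$. If $v_j\to v$, the sequence $P^\sigma(v_j)$ is bounded by \eqref{eq:Pv}, and each of its limit points is a minimizer for $v$. Hence $P^\sigma$ is continuous. For $P\in\cS$, the map $v\mapsto P+v-P^\sigma(v)$ sends the ball $\{|v|\leq\frac12\}$ into itself, again by \eqref{eq:Pv}. By Brouwer's theorem it has a fixed point $v$, and then $P^\sigma(v)=P$.
\end{proof}

\begin{lemma}\label{lem:lip}
For $P_1,P_2\in\cS^\sigma$,
\[
|\nabla E_{P_1}^\sigma-\nabla E_{P_2}^\sigma|\leq|P_1-P_2|,\qquad
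\|\Phi_{P_1}^\sigma-\Phi_{P_2}^\sigma\|\leq C\sigma^{-1/2}|P_1-P_2| .
\]
\end{lemma}

\begin{proof}
Let $v_j,f_j,W_j,\Phi_j$ belong to $P_j$, and put $d=P_2-P_1$. Three applications of \eqref{eq:sandwich} give
\[
E^\sigma_{P_1}+v_1\cdot(d+q)\leq E^\sigma_{P_2+q}\leq E^\sigma_{P_1}+v_1\cdot d+\tfrac12d^2+v_2\cdot q+\tfrac12q^2 .
\]
The choice $q=v_1-v_2$ yields $|v_1-v_2|\leq|d|$.

Next, let $\Psi_2=W_2^*\Phi_2\in\cF_\sigma$. By \eqref{eq:E} and \eqref{eq:sandwich} at $P_2$,
\[
\la\Psi_2,(H_{P_1}^\sigma-E_{P_1}^\sigma)\Psi_2\ra=E_{P_2}^\sigma-v_2\cdot d+\tfrac12d^2-E_{P_1}^\sigma\leq\tfrac12d^2 .
\]
The gap estimate then gives $\dist(W_1W_2^*\Phi_2,\CC\Phi_1)^2\leq2d^2/\sigma$. Up to a phase, $W_1W_2^*$ equals $e^Y$, where $Y=b^*(f_1-f_2)-b(f_1-f_2)$. From \eqref{eq:W} we have $|f_1-f_2|\leq C|v_1-v_2|\one_{\sigma,\Lambda}|k|^{-3/2}$. Hence, by \eqref{eq:bPhi},
\[
\|(e^Y-1)\Phi_2\|\leq\|Y\Phi_2\|\leq C\|f_1-f_2\|\leq C|d|\,\big(\ln(\Lambda/\sigma)\big)^{1/2}\leq C\sigma^{-1/2}|d| .
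\]
Thus $\dist(\Phi_2,\CC\Phi_1)\leq C\sigma^{-1/2}|d|$, and Lemma \ref{lem:phase} completes the proof.
\end{proof}

\subsection{Proof of the convergence of $\Phi_P^\sigma$}

Let $P\in\cS$. The spectral assertions in \I1 follow from Lemmata \ref{lem:onto} and \ref{lem:gs}, because $K_P^\sigma=M+E_P^\sigma$.

To prove \eqref{eq:I1}, let $0<\sigma'<\sigma$ and $v=\nabla E_P^{\sigma'}$, so that $P=P^{\sigma'}(v)$. Let $\tilde P=P^\sigma(v)$ be the momentum with the same velocity at the cutoff $\sigma$. The bound on the integrands of $m$ and $e$ gives $|m-m'|+|e-e'|\leq C\sigma$. By Lemma \ref{lem:compare},
\[
|P-\tilde P|\leq C\sigma,\qquad\|\Phi_P^{\sigma'}-\Phi_{\tilde P}^\sigma\|\leq C\sigma^{1/2}.
\]
Both $P$ and $\tilde P$ lie in $\cS^\sigma$, and $\nabla E^\sigma_{\tilde P}=v$. So Lemma \ref{lem:lip} gives
\[
|\nabla E_P^\sigma-v|\leq C\sigma,\qquad\|\Phi_P^\sigma-\Phi_{\tilde P}^\sigma\|\leq C\sigma^{1/2}.
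\]
This proves the first and third bounds in \eqref{eq:I1}. The second one follows from \eqref{eq:E} and from \eqref{eq:sandwich} at $\tilde P$:
\[
|E_P^\sigma-E_P^{\sigma'}|\leq|e-e'|+|\ell-\ell'|+\tfrac12|P-\tilde P|^2\leq C\sigma .
\]

It remains to identify the limits of the energy and of its gradient. For any $P\in\RR^3$ and any unit vector $\psi\in\cD$, the triangle inequality gives
\[
\big|\la\psi,H_P^\sigma\psi\ra^{1/2}-\la\psi,H_P^0\psi\ra^{1/2}\big|
\leq\|\phi(G^0-G^\sigma)\psi\|\leq C\sigma^{1/2}\la\psi,(H^f+1)\psi\ra^{1/2}.
\]
Both Hamiltonians dominate $H^f$, and both ground state energies are at most $\frac12P^2+C\alpha$. Hence $E_P^\sigma\to E_P^0$ for every $P\in\RR^3$. For $P\in\cS$, we may therefore let $\sigma\to0$ in \eqref{eq:sandwich}, which then holds for $\sigma=0$ with $v=\lim_{\sigma\to0}\nabla E_P^\sigma$. So $E^0$ is differentiable at $P$, and its gradient is this limit. This completes the proof of \I1. \qed

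\section{Proof of Statements \I2 and \I3}\label{sec:I2}

By \I1, it suffices to consider $\sigma>0$. The bound on the gradients in \I2 is contained in Lemma \ref{lem:lip}. For the vectors, let $P\neq P'$, and introduce the auxiliary cutoff $\tau=\Lambda|P-P'|<\Lambda$. If $\sigma\geq\tau$, Lemma \ref{lem:lip} gives the claim directly. If $\sigma<\tau$, we combine that lemma with \eqref{eq:I1}:
\[
\|\Phi_P^\sigma-\Phi_{P'}^\sigma\|\leq C\tau^{1/2}+\|\Phi_P^\tau-\Phi_{P'}^\tau\|\leq C|P-P'|^{1/2}.
\]
This proves \I2. Statement \I3 is \eqref{eq:Pv}, since $P=P^\sigma(\nabla E_P^\sigma)$ for $P\in\cS$. \qed

\section{Proof of Statements \I4 and \I5}\label{sec:I4}

By \I3, we have $|\nabla E_P^\sigma|<\frac13+C\alpha=C_\alpha$. For $\sigma\geq0$ and $k\neq0$, the lower bound in \eqref{eq:sandwich} gives
\[
E_{P-k}^\sigma\geq E_P^\sigma-k\cdot\nabla E_P^\sigma>E_P^\sigma-C_\alpha|k| ,
\]
which is \I4.

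For $\sigma>0$, formula \eqref{eq:shift} shows that $b_k\Psi_P^\sigma=W^*(b_k-f(k))\Phi_P^\sigma$. By \eqref{eq:bPhi} and \eqref{eq:fg},
\[
\|b_k\Psi_P^\sigma\|\leq C|k|^{-1/2}|g(k)|+|f(k)|\leq C\alpha^{1/2}\,\one_{\sigma,\Lambda}(k)\,|k|^{-3/2}.
\]
This is \I5, and Theorem \ref{thm:main} is proved. \qed

\appendix
\section{Appendix}

\subsection{Selfadjointness and the identity \eqref{eq:canon}}

Let $\cC$ be the space of vectors with finitely many photons and compactly supported wave functions. The multiplication operator $L_0=\frac12|P^f|^2+T$ is selfadjoint on $\cD$, and $\cC$ is a core for it. On $\cC$,
\[
L(0)-L_0=-\phi(g)\cdot P^f-\tfrac12\big(b^*(k\cdot g)-b(k\cdot g)\big)+\tfrac12\phi(g)^2 .
\]
By \eqref{eq:fg} and the standard bounds for one and two field operators relative to $H^f$,
\[
\|(L(0)-L_0)\psi\|\leq C\alpha^{1/2}\|(L_0+1)\psi\| .
\]
The difference $L(p)-L(0)$ is infinitesimally bounded relative to $L_0$, for every $p\in\RR^3$. By the Kato--Rellich theorem, all the operators $L(p)$ are selfadjoint on $\cD$, with core $\cC$, as soon as $C\alpha^{1/2}<1$. The case $v=0$, $g=G^\sigma$ covers $H_P^\sigma$ for all $\sigma\geq0$.

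Let $\sigma>0$ and $\eta\in\cC$. The $n$-th term of the exponential series for $W^*\eta$ has at most $n+n_0$ photons, all with momenta in a fixed ball. Its norm is at most $c^{n+1}/\sqrt{n!}$, where $n_0$ and $c$ do not depend on $n$. The series therefore converges in the graph norm of every power of $N+H^f$, and the computation leading to \eqref{eq:canon} is valid on $\cC$. The left side of \eqref{eq:canon} is selfadjoint, and the right side is essentially selfadjoint on $\cC$. So the two operators coincide.

\subsection{Two technical lemmata}

\begin{lemma}\label{lem:pull}
Let $\sigma>0$ and $\psi\in\cD\cap\cF_\sigma$. Then $\psi$ and $\Gamma_i\psi$ belong to $D(N^{1/2})$. If also $M\psi\in D(N^{1/2})$, then, for almost every $k$, we have $b_k\psi\in\cD$, and both identities \eqref{eq:pull} hold on $\psi$.
\end{lemma}

This applies to $\psi\in\Ran Q$, because $M\psi\in\Ran Q$, and to $\psi=u_t$, because $Mu_t=\Gamma_i\Phi-tu_t$.

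\begin{proof}
On $\cF_\sigma$ we have $N\leq H^f/\sigma$, so $\psi\in D(N)$ and $\phi(g_i)\psi\in D(N^{1/2})$. The inequality $2N^{1/2}|P^f|\leq N+|P^f|^2$ between multiplication operators shows that $P_i^f\psi\in D(N^{1/2})$. This proves the first claim.

Let $\eta\in\cC$, and let $h$ be bounded with compact support. The commutation relations give
\[
\la Mb^*(h)\eta,\psi\ra=\int\overline{h(k)}\,\big[\la M_k\eta,b_k\psi\ra+\la B_k^*\eta,\psi\ra\big]\,dk ,
\]
first for $\psi\in\cC$, and then, by continuity, for all $\psi\in D(N^{1/2})$. Under our assumptions, the left side equals $\int\overline{h(k)}\,\la\eta,b_kM\psi\ra\,dk$. Hence, outside a null set of $k$,
\[
\la M_k\eta,b_k\psi\ra=\la\eta,b_kM\psi-B_k\psi\ra
\]
for all $\eta$ in a countable subset of $\cC$ that is dense in $\cD$ in the graph norm. Since $M_k=L(p-k)-\ell+\omega(k)$ is selfadjoint on $\cD$, we conclude that $b_k\psi\in\cD$ and that the second identity holds. The first one follows in the same way, by pairing $\Gamma_i\psi$ with $b^*(h)\eta$.
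\end{proof}

\begin{lemma}\label{lem:phase}
Let $\Phi$ and $\Phi'$ be unit vectors whose inner products with $\Omega$ are real and at least $\frac12$. Then $\|\Phi'-\Phi\|\leq6\dist(\Phi',\CC\Phi)$.
\end{lemma}

\begin{proof}
Write $\Phi'=c\Phi+\xi$ with $\|\xi\|=r:=\dist(\Phi',\CC\Phi)$, and let $a=\la\Omega,\Phi'\ra/\la\Omega,\Phi\ra>0$. Taking the inner product with $\Omega$ gives $|a-c|\leq2r$, so $\|\Phi'-a\Phi\|\leq3r$. Comparing norms, we get $|1-a|\leq3r$, and the claim follows.
\end{proof}

\end{document}
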